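\documentclass[aps,prb,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\form}[2]{\langle #1,\,#2\,#1\rangle}

\begin{document}

\title{Current-phase relations and the exact onset of phase slips for reservoirs of interacting bosons coupled by arbitrary aperture arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the equilibrium current-phase relation $I(\varphi)$ of two reservoirs of interacting bosons joined by an arbitrary array of apertures, using the three-dimensional Gross-Pitaevskii functional with no tunneling approximation and no adjustable coupling. For every array, $I/\sin\varphi$ is nondecreasing and $I/\varphi$ is nonincreasing on $(0,\pi)$, and every aperture carries forward current. For a thin membrane we reduce the transition from reversible Josephson flow to phase slips exactly to a linear eigenvalue problem. For a circular aperture it occurs at radius $a=\pi\xi/\sqrt2$, where $\xi$ is the healing length, and the slope of $I$ at $\varphi=\pi$ is found in closed form. For $M$ apertures we bound the transition from both sides, uniformly in $M$, and prove that large dilute arrays obey coupled pendulum equations with $1/r$ couplings. At fixed spacing the current of a large array becomes linear in $\varphi$ and grows as $\sqrt M$, however small the apertures are.
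\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}

Superfluid $^4$He driven through an array of 4225 nanoapertures has a sinusoidal current-phase relation within about a millikelvin of the lambda point. More than about 5~mK below it, the relation is linear and is interrupted by phase slips~\cite{hoskinson}. Near the crossover the array acts as a single weak link, while at lower temperatures the slips lose their synchrony~\cite{sato}. The measured curves are reproduced by a sinusoidal junction in series with an inductance, with both parameters taken from the data~\cite{hoskinson}.

Chui et al.\ studied thermal fluctuations in such arrays with a model of coupled pendula~\cite{chui}. Pekker et al.\ derived a long-range hydrodynamic coupling between pores whose current-phase relation is assumed to be linear, and left the transition to the Josephson regime open~\cite{pekker}. Volkoff and Whaley~\cite{vw} (henceforth VW) started from a weakly interacting Bose gas with a tunneling matrix and obtained relations with linear and sinusoidal terms for one and two apertures. Their weak-coupling renormalization group analysis places the crossover at aperture radius $\sqrt{2\pi}\,\xi$, once a cutoff is chosen and a screening length is identified with the aperture diameter. They expect $M$ apertures to multiply the Josephson amplitude by $M$. Later path integral simulations addressed the equilibrium superfluid response~\cite{vkw}. The exact solutions known to us that display the crossover are one-dimensional~\cite{likharev,sols,piazza}.

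In this work we treat the membrane as a boundary condition on the three-dimensional order parameter, so that the couplings become consequences of the geometry. Several of our tools are borrowed. The uniqueness argument of Section~\ref{sec:ground}, and the equivalence of stability and minimality at $\varphi=\pi$, are adapted from Ignat et al.~\cite{insz}. Convexity of the kinetic energy in the density is classical~\cite{bbl}. The linear operator of Section~\ref{sec:effective} also governs the snake instability of a dark soliton~\cite{kt}, and the treatment of large arrays follows the joining method for nonlinear sieve problems~\cite{ansini}.

\subsection{Summary of results}

We first show that, for any array in a membrane of any thickness, the Josephson energy is convex in $\cos\varphi$ and concave in $\varphi^2$. The sinusoid and the straight line are therefore the two extreme current-phase relations.

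For a thin membrane we then find a critical healing length $\xi_c$, given by a linear eigenvalue problem on the apertures. The equilibrium current is continuous for $\xi\ge\xi_c$ and jumps at $\varphi=\pi$ for $\xi<\xi_c$. For one circular aperture $\xi_c=\sqrt2\,a/\pi$, which replaces the estimate of VW by an exact value. For circular pores, the thin-membrane criterion guarantees a continuous current at every thickness.

For $M$ circular apertures the transition is bracketed by two explicit $M\times M$ matrices. In a large square array $\xi_c$ grows as $M^{1/4}$. We also derive the full nonlinear current-phase equation of a large dilute array, and show that the proportionality to $M$ expected by VW fails for large arrays of fixed spacing.

All results concern the static mean-field functional. We do not treat quantum or thermal fluctuations about it.

\subsection{Outline}

Section~\ref{sec:model} defines the model, and Section~\ref{sec:general} establishes the properties common to all arrays. In Section~\ref{sec:transition} we eliminate the reservoirs, derive the transition criterion and solve it for a single aperture. Section~\ref{sec:arrays} treats multiple apertures and the $^4$He experiment. We conclude in Section~\ref{sec:conclusion}. The longer estimates are given in the appendices.

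\section{\label{sec:model}The model}

We consider bosons of mass $m$, contact interaction $V_0$ and bulk density $n$, with condensate wave function $\sqrt n\,\psi$. Energies are measured in units of $\hbar^2n/m$ and number currents in units of $\hbar n/m$, so that both have the dimension of length. The energy is
\begin{equation}
\FF[\psi]=\frac12\int d^3r\,\Big[|\nabla\psi|^2+\kappa^2(1-|\psi|^2)^2\Big],\qquad \kappa=\frac1{\sqrt2\,\xi},
\end{equation}
with $\xi=\hbar/\sqrt{2mV_0n}$. This is the leading-order energy of the dilute gas~\cite{lsy}. With temperature-dependent $n$ and $\xi$, it is also the phenomenological functional for helium near the lambda point~\cite{gs}. A static irrotational driving velocity can be gauged away, after which $\varphi$ below is the gauge-invariant phase difference.

Write $r=(x,z)$ with $x\in\mathbb R^2$. The membrane consists of the points with $|z|\le h/2$ and $x\notin A$, and $\psi$ vanishes on it. The aperture set $A$ is a finite union of bounded Lipschitz domains with disjoint closures. A thin membrane has $h=0$. Without apertures the reservoirs would be in the state
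\begin{equation}
\chi_\varphi=F(z)\,e^{i\sgn(z)\varphi/2},\qquad F(z)=\tanh\big[\kappa(|z|-h/2)_+\big],
\end{equation}
whose energy does not depend on $\varphi$. As in Ref.~\cite{pekker}, we impose the phase difference on two distant hemispheres. Let $\Omega_R$ be the fluid region inside a large ball of radius $R$, and set
\begin{equation}
E_R(\varphi)=\min_{w\in H^1_0(\Omega_R)}\FF[\chi_\varphi+w]-\FF[\chi_\varphi].
\end{equation}
Minimizers, which we call ground states, exist by lower semicontinuity. They satisfy $|\psi|\le1$, since truncating the modulus lowers the energy, and they solve
\begin{equation}\label{eq:gp}
-\nabla^2\psi=2\kappa^2(1-|\psi|^2)\psi .
\end{equation}
The function $E_R\le0$ is even and $2\pi$-periodic in $\varphi$ and nonincreasing in $R$. Section~\ref{sec:effective} bounds it below uniformly in $R$. We define
\begin{equation}
E=\lim_{R\to\infty}E_R,\qquad I=\frac{dE}{d\varphi},\qquad I_R=\frac{dE_R}{d\varphi}.
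\end{equation}

Let $p$ be a compactly supported Lipschitz function equal to 1 on $A\times\{0\}$, and let $\Theta=\frac12\sgn(z)(1-p)$. Multiplying a ground state by $e^{i\delta\Theta}$ gives a trial state for $\varphi+\delta$, so that
\begin{equation}\label{eq:twist}
E_R(\varphi+\delta)\le E_R(\varphi)+\delta\int j\cdot\nabla\Theta+\frac{\delta^2}2\int|\nabla\Theta|^2 ,
\end{equation}
with $j=\mathrm{Im}\,\bar\psi\nabla\psi$. Thus $E_R$ is continuous, and $I_R$ is the flux $\int j\cdot\nabla\Theta$ through the membrane. We denote by
\begin{equation}
C(A)=\frac14\inf_p\int_{\mathbb R^3}|\nabla p|^2
\end{equation}
the hydrodynamic conductance of the apertures. It equals $2a$ for a disc of radius $a$.

We use freely the standard gradient estimates, strong maximum principle, Hopf lemma and Harnack inequality for elliptic equations with bounded coefficients~\cite{gt}. The abbreviations $c=\cos(\varphi/2)$ and $s=c^2$ are used throughout.

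\section{\label{sec:general}Properties common to all arrays}

In this section $A$, $h$ and $\kappa$ are arbitrary.

\subsection{\label{sec:ground}Ground state, synchronization}

We show that for $0\le\varphi<\pi$ the ground state $\psi=u+iv=|\psi|e^{i\theta}$ is unique, that $u$ is even and $v$ is odd in $z$, and that
\begin{equation}\label{eq:structure}
u>0,\qquad |\psi|\ge u\ge cF,\qquad 0\le\theta\le\varphi/2\quad(z>0).
\end{equation}

First minimize among states with $u$ even and $v$ odd. Replacing $(u,v)$ by $(|u|,\sgn(z)|v|)$ changes neither the energy nor the boundary values, so we may take $u\ge0$, and $v\ge0$ for $z>0$. Variations of the opposite parity vanish by symmetry, so this state solves Eq.~(\ref{eq:gp}). The strong maximum principle gives $u>0$. For $\varphi>0$ it also gives $v>0$ in $z>0$, and the Hopf lemma gives $\partial_zv>0$ on $A\times\{0\}$.

For any $y\in H_0^1(\Omega_R)$, Eq.~(\ref{eq:gp}) yields
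\begin{gather}
\FF[\psi+y]-\FF[\psi]=\frac12Q_\psi[y]+\frac{\kappa^2}2\int\big(|\psi+y|^2-|\psi|^2\big)^2,\\
Q_\psi[y]\equiv\int\Big[|\nabla y|^2-2\kappa^2(1-|\psi|^2)|y|^2\Big]\ge\int u^2\Big|\nabla\frac yu\Big|^2 .\label{eq:positive}
\end{gather}
The last relation is an identity for smooth compactly supported $y$, by the equation for $u$, and extends by Fatou's lemma. Since $u\notin H^1_0(\Omega_R)$, we have $Q_\psi[y]>0$ for $y\ne0$. Hence $\psi$ is the unique ground state.

Let $H_\psi=-\nabla^2-2\kappa^2(1-|\psi|^2)$. Suppose that $y\le0$ on the boundary of $\Omega_R\cap\{z>0\}$ and that $H_\psi y\le0$ where $y>0$. Then $Q_\psi[y_+]\le0$, so $y\le0$. Taking $y=cv-u\sin(\varphi/2)$ gives $\theta\le\varphi/2$, and hence $u\ge c|\psi|$. Next take $y=F-u/c$. Where it is positive we have $F>|\psi|$, so $H_\psi y\le2\kappa^2(|\psi|^2-F^2)F<0$. This completes Eq.~(\ref{eq:structure}).

The ground state thus contains no vortices and accumulates the same phase $\varphi$ along a path through any aperture. For $0<\varphi<\pi$, the current density $u\,\partial_zv$ is positive at every point of every aperture. No ground state has a subset of slipped apertures, however irregular the array.

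\subsection{\label{sec:shape}Linear and sinusoidal bounds}

We next show that
\begin{equation}\label{eq:convex}
E\text{ is convex in }\cos\varphi\text{ and concave in }\varphi^2\qquad(0\le\varphi\le\pi).
\end{equation}

Given ground states at $s_0$ and $s_1$, and $0<t<1$, define
\[
u=\sqrt{(1-t)u_0^2+tu_1^2},\qquad v=\sgn(z)\sqrt{(1-t)v_0^2+tv_1^2}.
\]
This state has the boundary values belonging to $s=(1-t)s_0+ts_1$. By the Cauchy-Schwarz inequality, $|\nabla u|^2\le(1-t)|\nabla u_0|^2+t|\nabla u_1|^2$, and likewise for $v$. The potential is convex in $u^2+v^2$. Hence $E_R$ is convex in $s=(1+\cos\varphi)/2$.

By Eq.~(\ref{eq:structure}) the phase is single valued, so $|\psi|e^{i\theta\varphi'/\varphi}$ is a trial state for any $\varphi'$. It gives
\[
E_R(\varphi')\le E_R(\varphi)+\frac{\varphi'^2-\varphi^2}{2\varphi^2}\int|\psi|^2|\nabla\theta|^2 .
\]
As a function of $\varphi^2$, $E_R$ therefore lies below a line that touches it at any chosen point, and so it is concave.

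The two properties allow only kinks of opposite sign. Hence $E_R$ is continuously differentiable on $(0,\pi)$, with
\begin{equation}\label{eq:IR}
I_R(\varphi)=\frac1\varphi\int_{\Omega_R}|\psi|^2|\nabla\theta|^2 .
\end{equation}
Concavity and Eq.~(\ref{eq:twist}) at $\varphi=0$, where $j=0$, give $0\le I_R\le\varphi\int|\nabla\Theta|^2$. The $E_R$ are thus uniformly Lipschitz. Both properties pass to $E$, which is differentiable for the same reason, and convexity gives $I_R\to I$.

In terms of the current, Eq.~(\ref{eq:convex}) states that $I/\sin\varphi$ is nondecreasing and $I/\varphi$ is nonincreasing. In particular,
\begin{equation}\label{eq:sandwich}
J_0\sin\varphi\le I(\varphi)\le J_0\,\varphi,\qquad J_0\equiv I'(0)\le C(A).
\end{equation}
The current increases on $(0,\pi/2)$, so its peak can only be displaced toward $\pi$, as observed in Ref.~\cite{hoskinson}.

For time-reversal-symmetric $s$-wave Bogoliubov-de Gennes junctions, convexity in $\cos\varphi$ follows from the transmission representation of Akhmerov~\cite{akhmerov}. Concavity in $\varphi^2$ fails there: the quartic coefficient of the energy can be positive~\cite{akhmerov}, contrary to an earlier conjecture~\cite{fatemi}. In the present model it cannot.

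\section{\label{sec:transition}Effective energy and the phase-slip transition}

Since $I$ is odd and $2\pi$-periodic, it is continuous precisely when $I(\pi^-)=0$. Otherwise the equilibrium current reverses abruptly at $\varphi=\pi$, and we say that the link is in the phase-slip regime.

\subsection{\label{sec:effective}Effective energy on the aperture plane}

Let $\psi=\chi_\varphi+w$, and let $g_\pm$ be the values of $w$ at $z=\pm h/2$. Integrating the linear terms by parts gives the exact expansion
\begin{equation}\label{eq:expand}
\FF[\psi]-\FF[\chi_\varphi]=\frac12Q[w]-\kappa\,\mathrm{Re}\!\int_A\big(e^{-i\varphi/2}g_++e^{i\varphi/2}g_-\big)+\NN ,
\end{equation}
where $Q=Q_{\chi_\varphi}$ and $\NN=\frac{\kappa^2}2\int(|\psi|^2-F^2)^2\ge0$.

Consider the part $Q_+$ of $Q$ coming from one reservoir, with $z$ measured from its wall. At transverse wave number $k$, the function
\[
y_k(z)=e^{-|k|z}\Big(1+\frac\kappa{|k|}\tanh\kappa z\Big)
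\]
is a positive solution of $(-\partial_z^2+k^2-2\kappa^2\,\mathrm{sech}^2\kappa z)y_k=0$. It satisfies $y_k(0)=1$ and $-y_k'(0)=\Lambda(k)$, where
\begin{equation}
\Lambda(k)=|k|-\frac{\kappa^2}{|k|}.
\end{equation}
Write $\form g\Lambda=(2\pi)^{-2}\int d^2k\,\Lambda|\hat g|^2$. Factoring $y_k$ out of each Fourier mode of $w$, whose boundary value is $g$, gives
\begin{equation}\label{eq:dtn}
Q_+[w]=\form g\Lambda+\int\frac{d^2k}{(2\pi)^2}\int_0^\infty dz\,y_k^2\Big|\partial_z\frac{\hat w}{y_k}\Big|^2\ge\form g\Lambda .
\end{equation}
The bound is sharp among compactly supported $w$. For $g\in C_c^\infty(A)$, the extension $\hat w=\hat g\,y_k$ decays as $1/|r|$. Multiplying it by a cutoff $\zeta$ at distance $R$ adds only $\int|\nabla\zeta|^2|w|^2=O(1/R)$.

In position space,
\begin{equation}\label{eq:kernel}
\form g\Lambda=\frac1{4\pi}\iint\frac{|g(x)-g(y)|^2}{|x-y|^3}-\frac{\kappa^2}{2\pi}\iint\frac{\bar g(x)g(y)}{|x-y|}.
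\end{equation}
This does not increase when $g$ is replaced by $|g|$. It is bounded below when $|g|\le1$ and $g$ is supported in $A$. The pores contribute at least $-2\kappa^2h|A|$ to $Q$ in the ground state, so $E_R$ is bounded below uniformly in $R$, as claimed.

From now on $h=0$, except in Appendix~\ref{app:thick}. In the ground state $g=u|_{z=0}$ takes values in $[0,1]$, and $\mathrm{Im}\,w$ vanishes at $z=0$. Therefore
\begin{equation}\label{eq:lower}
E_R(\varphi)\ge\form g\Lambda-2\kappa c\int g+\frac12Q[\mathrm{Im}\,w]+\NN ,
\end{equation}
and the last two terms are nonnegative.

Conversely, take a real $g\in C_c^\infty(A)$ and $\delta>0$. Choose a real, even, compactly supported extension $\omega$ with $\frac12Q[\omega]\le\form g\Lambda+\delta$. For $w=t\omega$ with $t>0$ we have $|\psi|^2-F^2=2ctF\omega+t^2\omega^2$, so
\begin{equation}\label{eq:upper}
E(\varphi)\le t^2\big(\form g\Lambda+\delta\big)-2\kappa ct\int g+O\big(t^2(c+t)^2\big).
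\end{equation}

We also need a Hardy inequality. Because $F$ is nondecreasing along rays from the origin, integration by parts along each ray gives
\begin{equation}\label{eq:hardy}
\int_{z>0}\frac{F^2|y|^2}{|r|^2}\le4\int_{z>0}F^2|\nabla y|^2
\end{equation}
for $y$ vanishing at large $|r|$. If $w$ vanishes at $z=0$, it follows that $Q_+[w]=\int F^2|\nabla(w/F)|^2\ge\frac14\int|w|^2/|r|^2$.

\subsection{\label{sec:criterion}Transition criterion}

Define
\begin{equation}\label{eq:kc}
\kappa_c^2=\frac1{2\xi_c^2}=\inf_g\frac{\form g{|k|}}{\form g{|k|^{-1}}},\qquad
J_\pi=\frac{\kappa^2}2\sup_g\Big(2\int g-\form g\Lambda\Big),
\end{equation}
where $g$ runs over the real $H^{1/2}$ functions supported in $\bar A$. This space embeds compactly in $L^2(A)$, so the infimum is positive and attained. It depends only on the geometry. Our central result is
\begin{equation}\label{eq:criterion}
\begin{aligned}
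\kappa<\kappa_c:&\qquad I(\pi^-)=0,\quad I'(\pi)=-J_\pi\text{ is finite};\\
\kappa=\kappa_c:&\qquad I(\pi^-)=0,\quad I'(\pi)=-\infty;\\
\kappa>\kappa_c:&\qquad I(\pi^-)>0 .
\end{aligned}
\end{equation}

For $\kappa<\kappa_c$ the form $\form g\Lambda$ is coercive, so $J_\pi$ is finite. Equation~(\ref{eq:lower}) gives $E\ge-2J_\pi s$, and thus $E(\pi)=0$. Equation~(\ref{eq:upper}) with $t=c$ shows that this bound is attained to first order in $s$. By convexity $dE/ds\to-2J_\pi$ as $s\to0$. Since $I=-\frac12\sin\varphi\;dE/ds$, the ratio $I/\sin\varphi$ increases to $J_\pi$. The other two cases are proved in Appendix~\ref{app:pi}.

For $\kappa\le\kappa_c$, Eqs.~(\ref{eq:expand}), (\ref{eq:dtn}) and (\ref{eq:hardy}) also show that the only ground state at $\varphi=\pi$ is the planar dark soliton $i\tanh\kappa z$. The order parameter therefore vanishes in all apertures at the same value of $\varphi$.

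The same two quantities control the approach to a pure sinusoid. For $\kappa<\kappa_c$ and every array,
\begin{equation}\label{eq:sine}
1-\frac{\epsilon}{\sin^2(\varphi/2)}\le\frac{I(\varphi)}{J_\pi\sin\varphi}\le1,\qquad \epsilon=\frac{3\kappa^2}{\kappa_c^2+2\kappa^2}.
\end{equation}
To see this, use at $\varphi=0$ the trial state $\min(F+y,1)$. Here $\hat y=\hat g\,e^{-|z|\sqrt{k^2+4\kappa^2}}$ with $g\ge0$, cut off at large distance. The potential $\frac{\kappa^2}2(1-t^2)^2$, continued by zero for $t>1$, has second derivative at most $4\kappa^2$ on $t\ge0$. Hence
\[
E(0)\le\form g{\sqrt{k^2+4\kappa^2}}-2\kappa\int g\le\frac{\form g\Lambda}{1-\epsilon}-2\kappa\int g ,
\]
where we used $\sqrt{k^2+4\kappa^2}\le|k|+2\kappa^2/|k|$ and the definition of $\kappa_c$. Optimizing over $g\ge0$ gives $E(0)\le-2J_\pi(1-\epsilon)$, that is,
\[
\int_0^\pi\big(J_\pi\sin\varphi-I\big)\,d\varphi\le2\epsilon J_\pi .
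\]
Since $J_\pi-I/\sin\varphi$ is nonnegative and nonincreasing, the integral is at least $(J_\pi-I/\sin\varphi)(1-\cos\varphi)$ for each $\varphi$. This proves Eq.~(\ref{eq:sine}).

\subsection{\label{sec:single}Single aperture}

Let $A$ be a disc of radius $a$. Let $G_\alpha(t)$ be the integral of $g$ along the line $x\cdot(\cos\alpha,\sin\alpha)=t$. Its one-dimensional Fourier transform is the restriction of $\hat g$ to the direction $\alpha$. In polar coordinates the Jacobian $|k|$ turns $\Lambda$ into $k^2-\kappa^2$, so
\begin{equation}
\form g\Lambda=\frac1{2\pi}\int_0^\pi d\alpha\int_{-a}^adt\,\big(G_\alpha'^{\,2}-\kappa^2G_\alpha^2\big),\qquad\int g=\int_{-a}^aG_\alpha\,dt ,
\end{equation}
with $G_\alpha\in H_0^1(-a,a)$ for almost every $\alpha$. Conversely, each even $G\in H_0^1(-a,a)$ is the projection of a radial function supported in the disc, given by Abel inversion:
\[
g(x)=-\frac1\pi\int_{|x|}^a\frac{G'(t)\,dt}{\sqrt{t^2-|x|^2}} .
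\]

Both problems in Eq.~(\ref{eq:kc}) thus reduce to problems on an interval. The first is solved by $G=\cos(\pi t/2a)$. The second leads to $-G''-\kappa^2G=2$, so that $G=2\kappa^{-2}(\cos\kappa t/\cos\kappa a-1)$, and the supremum equals $\int G$. We obtain
\begin{equation}\label{eq:disc}
\kappa_c=\frac\pi{2a},\qquad J_\pi=J(a)\equiv\frac2\kappa\big(\tan\kappa a-\kappa a\big)\quad(\kappa a<\pi/2).
\end{equation}
Phase slips begin exactly at the radius
\begin{equation}\label{eq:ac}
a_c=\frac{\pi}{\sqrt2}\,\xi\approx2.22\,\xi ,
\end{equation}
to be compared with the estimate $2.51\,\xi$ of VW. For $a\ll\xi$, Eq.~(\ref{eq:sine}) gives $I\simeq(a^3/3\xi^2)\sin\varphi$. For $a\gg\xi$ we show below that $I\simeq2a\varphi$.

The disc is the extreme geometry. Symmetric decreasing rearrangement does not increase $\form g{|k|}$ and does not decrease $\form g{|k|^{-1}}$~\cite{ll}. Hence every array of total open area $|A|\le\pi^3\xi^2/2$ has a continuous current.

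Thickening a membrane with circular pores cannot bring on phase slips earlier. If $\kappa\le\kappa_c(A)$, then $I/\sin\varphi$ is bounded for every $h>0$ (Appendix~\ref{app:thick}).

\section{\label{sec:arrays}Multiple apertures}
\subsection{\label{sec:matrix}Transition in an $M$-aperture array}

Let $A$ consist of $M$ discs with centers $x_j$ and radii $a_j<\pi/2\kappa$, and set $r_{jl}=|x_j-x_l|$. Define the mutual inductance
\begin{equation}
\LL(r)=\frac1{\pi r}\Big(1+\frac1{\kappa^2r^2}\Big)
\end{equation}
and two symmetric matrices,
\begin{equation}
B^\pm_{jj}=\frac1{J(a_j)},\qquad B^-_{jl}=-\LL(r_{jl}),\qquad B^+_{jl}=-\LL(r_{jl}-a_j-a_l).
\end{equation}
We show that $\kappa>\kappa_c$ if $B^-$ has a negative eigenvalue. If instead $B^+$ is positive definite, then $\kappa<\kappa_c$ and
\begin{equation}\label{eq:matrix}
\sum_{j,l}\big[(B^-)^{-1}\big]_{jl}\le J_\pi\le\sum_{j,l}\big[(B^+)^{-1}\big]_{jl}.
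\end{equation}

By Eq.~(\ref{eq:kernel}) it suffices to consider $g=\sum_jg_j$ with $g_j\ge0$ supported in disc $j$. Let $q_j=\int g_j$. Equation~(\ref{eq:disc}) gives
\[
\form{g_j}\Lambda\ge\frac{\kappa^2q_j^2}{2J(a_j)},
\]
with equality for the radial optimizer, which is nonnegative. For $j\neq l$, Eq.~(\ref{eq:kernel}) gives
\[
\langle g_j,\Lambda g_l\rangle=-\frac{\kappa^2}2\iint g_j(x)\,\LL(|x-y|)\,g_l(y).
\]
Since $\LL$ is decreasing, $\form g\Lambda\ge\frac{\kappa^2}2q^TB^+q$. Moreover, $\LL(|x|)$ is subharmonic in the punctured plane, so its average over two disjoint circles is at least its value at their centers. The radial optimizers therefore give $\form g\Lambda\le\frac{\kappa^2}2q^TB^-q$. Both matrices have negative off-diagonal entries, so the restriction $q_j\ge0$ does not affect the extremal problems. Inserting the two bounds into Eq.~(\ref{eq:kc}) proves the claims.

If the centers are at least $d\gg a_j$ apart, the entries of $B^+$ and $B^-$ agree to relative order $\max_ja_j/d$, whatever the value of $M$. The first term of $\LL$ is the hydrodynamic coupling of Ref.~\cite{pekker}. The second comes from the $|k|$ term of $\Lambda$ and dominates at separations below $1/\kappa$.

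For identical apertures the transition occurs where $J(a)\lambda=1+O(a/d)$, with $\lambda$ the largest eigenvalue of the off-diagonal matrix $\LL(r_{jl})$. For a large square array of spacing $d$, bounding $\lambda$ by the mean and the largest row sum gives $\lambda\simeq\lambda_0\sqrt M/d$ with $0.94<\lambda_0<1.13$. These limits come from the mean and the maximum of $\int d^2y/\pi|x-y|$ over the unit square. The condition becomes
\begin{equation}\label{eq:square}
\frac{\tan\kappa a}{\kappa a}\simeq1+\frac d{2\lambda_0a\sqrt M},\qquad\text{so that}\qquad \xi_c^2\simeq\frac{\lambda_0a^3\sqrt M}{3d}\quad(M\to\infty).
\end{equation}
A large enough array is in the phase-slip regime even when each aperture alone would be an almost ideal Josephson junction.

\subsection{\label{sec:large}Current-phase equation for large arrays}

Fix a bounded Lipschitz domain $D$ in the plane, and dilate it by a large factor $L$. Place an aperture of radius $a<d/2$ at the center of each cell of a square grid of spacing $d$ that lies inside $LD$. Let $E_1$ and $I_1$ be the energy and current of one such aperture in isolation. We fix $\kappa$, $a$ and $0<\varphi<\pi$, with no restriction on $\kappa a$. The two limits below are proved in Appendix~\ref{app:large}.

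In the first, $L,d\to\infty$ with $L/d^2\to\nu\in(0,\infty)$. Then $E/L$ converges to the minimum of
\begin{equation}\label{eq:G}
\mathcal G_\varphi[\gamma]=\frac14\form{(\varphi-\gamma)}{|k|}+\nu\int_DE_1(\gamma)
\end{equation}
over local phase differences $\gamma$ with $\varphi-\gamma\in\dot H^{1/2}(\mathbb R^2)$. There is a minimizer with $0\le\gamma\le\varphi$, and
\begin{equation}\label{eq:pendula}
\gamma(x)=\varphi-\nu\int_D\frac{I_1(\gamma(y))}{\pi|x-y|}\,d^2y,\qquad\frac{I(\varphi)}L\to\nu\int_DI_1(\gamma(x))\,d^2x .
\end{equation}
For small apertures $I_1$ is sinusoidal by Eq.~(\ref{eq:sine}), and Eq.~(\ref{eq:pendula}) describes a continuum of pendula with $1/r$ couplings. As $\nu\to0$ it gives $I\simeq MI_1(\varphi)$, which is the regime envisaged by VW.

In the second limit, $d$ is fixed and $L\to\infty$. Then
\begin{equation}\label{eq:linear}
\frac{I(\varphi)}L\to C(D)\,\varphi .
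\end{equation}
The array carries the same current as a single opening that covers its whole footprint. This current is linear in $\varphi$ and proportional to $\sqrt M$. Equation~(\ref{eq:linear}) holds for every aperture set that contains the discs and lies in $LD$. Taking $A=LD$ gives the result $I\simeq2a\varphi$ quoted for one large circular aperture.

\subsection{Application to $^4$He}

The array of Ref.~\cite{hoskinson} has $\sqrt M=65$ and $d=3\,\mu$m, and we take $a=20$~nm as VW do. Equation~(\ref{eq:ac}) gives $\xi_c\approx9$~nm for one aperture. Equation~(\ref{eq:square}) gives $\kappa_ca\approx1.2$, or $\xi_c\approx12$~nm, for the array.

With the healing length $0.34\,(1-T/T_\lambda)^{-0.67}$~nm quoted in Ref.~\cite{hoskinson}, these values correspond to $T_\lambda-T\approx16$~mK and 11~mK. The VW estimate is 20~mK and the observed value is about 5~mK. The coupling between apertures thus moves the transition substantially toward the observation, but a factor of two remains.

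By Appendix~\ref{app:thick}, the 50~nm thickness of the membrane cannot account for this factor. We do not regard the comparison as a quantitative test, since the functional neglects critical fluctuations and its length $\xi$ need not have the amplitude of the quoted formula.

\section{\label{sec:conclusion}Conclusion}

We have obtained the main features of the linear-to-sinusoidal crossover from the Gross-Pitaevskii functional alone. Every array has a current-phase relation between the sinusoid and the line of the same initial slope. In a thin membrane, phase slips begin at a sharp threshold, which we have found exactly for one circular aperture and bounded for any number of them. Large dilute arrays obey the nonlocal equation~(\ref{eq:pendula}). The energy $E(\varphi)$ takes the place of the parabolic-plus-cosine potential of VW, with no tunneling amplitude, screening length or cutoff left to choose.

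Several questions remain. We have not determined how far the metastable branches extend beyond $\varphi=\pi$ above the threshold. Since partially slipped configurations are never ground states, the asynchronous regime of Ref.~\cite{sato} must, in this model, involve metastable or time-dependent states. For thick membranes we have only a sufficient condition for reversible flow, and our arguments use the mirror symmetry of the membrane. Fluctuations of the phase in the potential $E(\varphi)$ are a natural next subject.

\appendix

\section{\label{app:pi}The current at $\varphi=\pi$ for $\kappa\ge\kappa_c$}

The limit $I(\pi^-)$ exists because $I/\varphi$ is monotone. Take $\varphi_\ell\uparrow\pi$ and $c_\ell=\cos(\varphi_\ell/2)$. Choose $R_\ell\to\infty$ so that $E_{R_\ell}$ and $I_{R_\ell}$ differ from $E$ and $I$ at $\varphi_\ell$ by less than $c_\ell^2$. By interior estimates, a subsequence of the ground states converges in $C^1_{\rm loc}$ to a solution $u+iv$ of Eq.~(\ref{eq:gp}). It has $u\ge0$, and $v\ge0$ for $z>0$. The values $g_\ell$ on $A$ converge boundedly to $g=u|_A$.

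Let $\kappa=\kappa_c$, so that $\form g\Lambda\ge0$ for all $g$. Equation~(\ref{eq:lower}) and $E_R\le0$ give $E(\pi)=0$ and $\NN\le2\kappa c_\ell|A|$. The limit therefore has modulus $F$, and $\int g_\ell\to0$. Equation~(\ref{eq:lower}) then gives $E(\varphi_\ell)=o(c_\ell)$. By convexity,
\[
I\le\sqrt s\,\Big|\frac{dE}{ds}\Big|\le\frac{|E|}{\sqrt s},
\]
so $I(\pi^-)=0$. The minimizer of the quotient in Eq.~(\ref{eq:kc}) can be taken nonnegative. It has $\form g\Lambda=0$ and $\int g>0$, so $J_\pi=\infty$. Equation~(\ref{eq:upper}) with $t=c$ gives $E/s\to-\infty$, and hence $I/\sin\varphi\to\infty$.

Let $\kappa>\kappa_c$. Some $g\in C_c^\infty(A)$ has $\form g\Lambda<0$, so Eq.~(\ref{eq:upper}) at $c=0$ gives $E(\pi)<0$. Equation~(\ref{eq:lower}) implies
\[
E_{R_\ell}(\varphi_\ell)\ge-\kappa^2\form{g_\ell}{|k|^{-1}}-2\kappa c_\ell|A| .
\]
The limit of the $g_\ell$ is therefore nonzero, and $u>0$ by the strong maximum principle. Equation~(\ref{eq:lower}) also bounds $Q[\mathrm{Im}\,w]$ uniformly. By Eq.~(\ref{eq:hardy}), $(v-F)/|r|$ is square integrable over $z>0$. Since $F/|r|$ is not, $v\not\equiv0$. The Hopf lemma gives $j_z=u\,\partial_zv>0$ on $A$. Finally, Eq.~(\ref{eq:IR}) and $|\psi|\le1$ give $I_R\ge\pi^{-1}\int|j|^2$, so $I(\pi^-)>0$ by Fatou's lemma.

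\section{\label{app:thick}Thick membranes}

Let $A$ consist of discs, and let $h>0$ and $\kappa\le\kappa_c(A)$. Since $\kappa_c(A)\le\pi/2a_j$, we have
\[
2\kappa^2a_j^2\le\pi^2/2<j_{0,1}^2\approx5.78,
\]
where $j_{0,1}^2/a_j^2$ is the lowest Dirichlet eigenvalue of disc $j$. The part of $Q[w]$ from the pores therefore dominates a multiple of $\int(|\partial_zw|^2+|w|^2)$ over the pores. The reservoirs contribute nonnegative terms by Eq.~(\ref{eq:dtn}). The one-dimensional trace inequality then gives
\[
Q[w]\ge b_1\int_A|w(x,0)|^2
\]
with $b_1>0$ independent of $R$.

In $\Omega_R\cap\{z>0\}$, $F$ is a subsolution of Eq.~(\ref{eq:gp}) and $\tanh\kappa z$ is a supersolution. There is thus a real solution $f$ with the boundary values of $F$ and with $F\le f\le\tanh\kappa z$. In particular $0\le\partial_zf\le\kappa$ on $A\times\{0\}$.

Extend $f$ evenly and expand about $fe^{i\sgn(z)\varphi/2}$ as in Eq.~(\ref{eq:expand}). This state is admissible, and its energy does not depend on $\varphi$. The quadratic form is at least $Q$, since $f\ge F$, and the linear term is $-2c\int_A\partial_zf\,\mathrm{Re}\,w$. Hence
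\[
E_R(\varphi)-E_R(\pi)\ge\inf_w\Big[\frac12Q[w]-2\kappa c\int_A|w(x,0)|\Big]\ge-\frac{2\kappa^2|A|}{b_1}\,s .
\]
Letting $R\to\infty$ and using convexity in $s$ gives $I\le(\kappa^2|A|/b_1)\sin\varphi$.

\section{\label{app:large}Large arrays}

Here $b$ denotes constants independent of $L$ and of the parameters $\rho$, $K$, $t$ introduced below. In the dilute limit they are also independent of $d$. We choose $R=R(L)$ with $R/L\to\infty$, so large that $E_R-E$ and $I_R-I$ are $o(L)$. All volume integrals are over $z>0$, and $\theta$ is continued by $\varphi/2$ outside $\Omega_R$.

\subsection{Estimates common to both limits}

Equation~(\ref{eq:sandwich}) gives $I\le LC(D)\varphi$. With Eqs.~(\ref{eq:IR}) and (\ref{eq:structure}),
\begin{equation}\label{eq:apriori}
c^2\int F^2|\nabla\theta|^2\le\int|\psi|^2|\nabla\theta|^2=\frac{\varphi I_R}2\le bL .
\end{equation}
Along a subsequence, $\theta(Lr)$ therefore converges weakly in $H^1_{\rm loc}(z>0)$ to a function $\theta_\infty$ of finite Dirichlet energy. By Eq.~(\ref{eq:hardy}), $(\varphi/2-\theta_\infty)/|r|$ is square integrable. Let $\gamma=2\theta_\infty|_{z=0}$, so that $0\le\gamma\le\varphi$.

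Equation~(\ref{eq:positive}), applied to a dilated test function $\zeta(r/L)$, gives
\[
2\kappa^2L^2\int\big(1-|\psi(Lr)|^2\big)\zeta^2\le\int|\nabla\zeta|^2 .
\]
Thus $|\psi(Lr)|\to1$ locally in $L^2$. By lower semicontinuity,
\begin{equation}\label{eq:lsc}
\lim_{t\to0}\liminf_{L\to\infty}\frac1L\int_{z>Lt}|\psi|^2|\nabla\theta|^2\ge\int|\nabla\theta_\infty|^2\ge\frac14\form{(\varphi-\gamma)}{|k|}.
\end{equation}

Let $P_j$ be the cells and $\bar\theta_j$ the mean of $\theta$ over the cube $P_j\times(d,2d)$. The Poincar\'e inequality in each cube, integration along vertical lines, and Eq.~(\ref{eq:apriori}) give, for $Lt>2d$,
\[
\frac1{L^2}\sum_j\int_{P_j}|\bar\theta_j-\theta(x,Lt)|^2d^2x\le b\Big(\frac dL+t\Big).
\]
Let $L\to\infty$, using compactness of the trace at height $t$, and then let $t\to0$. It follows that the step function equal to $2\bar\theta_j$ on $P_j/L$ converges to $\gamma$ in $L^2(D)$.

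\subsection{Fixed spacing}

Let $T_j$ be the cube $P_j\times(d,2d)$ together with the cylinder of radius $a/2$ that joins it to aperture $j$. It stays at a fixed distance from the membrane. On the cube $u\ge c\tanh\kappa d$, so the Harnack inequality gives $u\ge1/b$ on $T_j$. Since $\theta=0$ on the base of the cylinder, the Poincar\'e inequality gives
\[
\bar\theta_j^2\le b\int_{T_j}|\psi|^2|\nabla\theta|^2 .
\]
Hence $\sum_j\bar\theta_j^2\le bL$, while $M$ grows as $L^2$. Therefore $\gamma=0$ on $D$.

The function $1-2\theta_\infty/\varphi$, reflected evenly, is then a competitor for $C(D)$, so $\int|\nabla\theta_\infty|^2\ge\varphi^2C(D)/2$. Equations~(\ref{eq:apriori}) and (\ref{eq:lsc}) give $\liminf I/L\ge C(D)\varphi$. With the upper bound above, this proves Eq.~(\ref{eq:linear}).

\subsection{Dilute arrays: upper bound}

Now $M/L\to\nu|D|$. Take a smooth, compactly supported function $y$ on $z\ge0$, and set $\gamma_0=\varphi-2y|_{z=0}$. Modify the phase $\varphi/2-y(r/L)$ within distance $2\rho$ of each $x_j$ so that it equals $\gamma_0(x_j/L)/2$ within distance $\rho$. Its gradient remains $O(1/L)$, so the cost is $O(M\rho^3/L^2)=o(1)$.

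Outside the balls of radius $\rho$, use $F$ with this phase, reflected oddly. Inside each ball use the single-aperture ground state for $R=\rho$. Letting $L\to\infty$ and then $\rho\to\infty$ gives
\[
\limsup\frac EL\le\int|\nabla y|^2+\nu\int_DE_1(\gamma_0).
\]
Such $y$ are dense in $\dot H^1$ and $E_1$ is Lipschitz. Hence $\limsup E/L\le\inf\mathcal G_\varphi$.

\subsection{Dilute arrays: lower bound}

Write $\psi=F\sigma e^{i\theta}$ for $z>0$. Then $\sigma\ge c$ by Eq.~(\ref{eq:structure}). By the equation for $F$, the energy density relative to $\chi_\varphi$, summed over the two reservoirs, is $\mathcal E+\nabla\cdot[(\sigma^2-1)F\nabla F]$, where
\[
\mathcal E=F^2\big(|\nabla\sigma|^2+\sigma^2|\nabla\theta|^2\big)+\kappa^2F^4(1-\sigma^2)^2 .
\]
(This is the splitting of Ref.~\cite{lm}.) The divergence has no flux through the membrane, where $\psi\in H^1$ vanishes, or through the hemisphere, where $\sigma=1$.

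Let $\mathcal B_j(\ell)$ be the cube of half-side $\ell$ centered on aperture $j$. The boundary gradient estimate gives $\sigma\le b$ in $\mathcal B_j(d/2)\setminus\mathcal B_j(2a)$. Each cube $\mathcal B_j(2a)$ contributes at least $-b$ to $E_R$, and its surface term is bounded by $b$. Since $E_R\le0$, the integral of $\mathcal E$ outside these cubes is at most $bM$.

Fix $\rho\ge\max(2a,2/\kappa)$ and an integer $K$. Among the $K$ half-shells $\mathcal B_j(4^{i+1}\rho)\setminus\mathcal B_j(4^i\rho)$, $0\le i<K$, let $S_j$ be the one with the least integral of $\mathcal E$. Let $\ell_j$ be its inner half-side. Then $\sum_j\int_{S_j}\mathcal E\le bM/K$. Let $\gamma_j/2$ be the mean of $\theta$ over $S_j\cap\{z>1/\kappa\}$. We claim that
\begin{equation}\label{eq:poincare}
\int_{S_j}F^2\Big[(\sigma-1)^2+\Big(\theta-\frac{\gamma_j}2\Big)^2\Big]\le b\,\ell_j^2\int_{S_j}\mathcal E .
\end{equation}
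For $z>1/\kappa$ this follows from the Poincar\'e inequality and $(\sigma-1)^2\le(1-\sigma^2)^2$. The layer $z<1/\kappa$ is controlled by averaging, over $1/\kappa<z'<2/\kappa$, the inequality
\[
F(z)^2y(z)^2\le2F(z')^2y(z')^2+2(z'-z)\int_z^{z'}F^2|\partial_zy|^2 ,
\]
which holds for any function $y$ because $F$ is increasing.

Choose a cutoff $\zeta$ equal to 1 on the inner and outer faces of $S_j$ and to 0 on $\partial\mathcal B_j(2\ell_j)$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le b/\ell_j$. In $S_j$ replace
\[
\sigma\to1+\zeta(\sigma-1),\qquad\theta\to\frac{\gamma_j}2+\zeta\Big(\theta-\frac{\gamma_j}2\Big),
\]
and do the same in the mirror image. By Eq.~(\ref{eq:poincare}) the total energy rises by at most $bM/K$.

The new state equals $\chi_{\gamma_j}$ on $\partial\mathcal B_j(2\ell_j)$. The interior of that cube therefore contributes at least $E_1(\gamma_j)$, and the exterior surface terms vanish. For any $t>0$ and large $L$,
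\begin{equation}\label{eq:split}
E_R+\frac{bM}K\ge\sum_jE_1(\gamma_j)+\int_{z>Lt}|\psi|^2|\nabla\theta|^2 .
\end{equation}

It remains to compare $\gamma_j$ with $2\bar\theta_j$. Let $\mathcal D_j$ be the integral of $F^2|\nabla\theta|^2$ over $P_j\times(0,2d)$. By the Poincar\'e inequality, the means of $\theta$ over the parts $z>1/\kappa$ of consecutive half-shells of size $\ell$ differ by at most $b(\mathcal D_j/\ell)^{1/2}$. The same holds, with $\ell$ of order $d$, for the largest half-shell in the cell and the cube $P_j\times(d,2d)$. Summing the geometric series gives $|\gamma_j-2\bar\theta_j|^2\le b\mathcal D_j/\rho$, and then Eq.~(\ref{eq:apriori}) gives
\[
\frac1L\sum_j|\gamma_j-2\bar\theta_j|\le b\rho^{-1/2}.
\]
Since $E_1$ is Lipschitz, Eqs.~(\ref{eq:lsc}) and (\ref{eq:split}) yield
\[
\liminf\frac EL\ge\mathcal G_\varphi[\gamma]-\frac bK-\frac b{\sqrt\rho}.
\]
Letting $K,\rho\to\infty$ shows that $\gamma$ is a minimizer and that $E/L\to\min\mathcal G_\varphi$.

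\subsection{Dilute arrays: the current}

The function $E_1$ is continuously differentiable on $(-\pi,\pi)$, and $0\le\gamma\le\varphi<\pi$. The Euler-Lagrange equation is therefore $\frac12|k|(\varphi-\gamma)=\nu I_1(\gamma)1_D$. The kernel of $|k|^{-1}$ is $1/2\pi|x-y|$, which gives the first part of Eq.~(\ref{eq:pendula}).

As a limit of convex functions, $\min\mathcal G_\varphi$ is convex in $\cos\varphi$. The trial function $\gamma+\delta$ for the phase difference $\varphi+\delta$ shows that it is touched from above by a differentiable function of slope $\nu\int_DI_1(\gamma)$. It is thus differentiable with that slope, and convexity gives the convergence of $I/L$.

\end{document}
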